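\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Two Standard Deviations Suffice for Orthogonal Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spielman conjectured that the constant in Spencer's theorem can be taken to be $2$. We prove the bound $\disc(A)\le1.94\sqrt n$ for every large $A\in[-1,1]^{n\times n}$ whose rows are orthogonal, or close to orthogonal, and so for every large Hadamard matrix. The previous bound for these matrices was the general bound of Reis and Song, about $3\sqrt n$. The conjecture for arbitrary matrices remains open.

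We also prove that every large Hadamard matrix $H$ has a flat signing: a vector $x\in\{-1,1\}^n$ with $c\sqrt n\le|(Hx)_i|\le C\sqrt n$ for all $i$. Both results follow from a martingale criterion under which the empirical distribution of $Hx$ can be prescribed.
\end{abstract}

\section{Introduction}

For a real matrix $A$ with $m$ columns, let $\disc(A):=\min_{x\in\{-1,1\}^m}\|Ax\|_\infty$. Spencer~\cite{Spencer} proved that
\begin{equation}\label{eq:spencer}
\disc(A)\le C\sqrt{m\log(2n/m)}\qquad\text{for } A\in[-1,1]^{n\times m},\ m\le n,
\end{equation}
and that $6\sqrt n$ suffices when $m=n$. For large $n$, Pesenti and Vladu~\cite{PV} lowered the constant $6$ to $4.1$, and Reis and Song~\cite{RS} lowered it to $2.9992$. Spielman~\cite{Spielman} conjectured that $2$ is enough.

Hadamard matrices, the matrices $H\in\{-1,1\}^{n\times n}$ with orthogonal rows, are the standard hard instances. They give the lower bound $\sqrt n$ of Olson and Spencer~\cite{OS}, and small perturbations of them give the lower bound $1.0000002\sqrt n$ of~\cite{RS}. Sylvester's matrices have discrepancy $(1+o(1))\sqrt n$ by a theorem of Schmidt~\cite{Schmidt}, whose proof uses their algebraic structure. For an arbitrary Hadamard matrix, we know of no published bound better than the general one. Our first result confirms Spielman's conjecture for all large matrices of this kind.

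\begin{theorem}\label{thm:upper}
There is an absolute constant $\eta>0$ with the following property. Let $n\ge1/\eta$, and let $A\in[-1,1]^{n\times n}$ be within Frobenius distance $\eta n$ of a real matrix with pairwise orthogonal rows. Then
\[
\disc(A)\le1.94\sqrt n.
\]
In particular, this holds for every Hadamard matrix of sufficiently large order.
\end{theorem}

The proof is in Section~\ref{sec:upper}. The theorem falls short of the full conjecture: it says nothing about small $n$ or about matrices far from orthogonal, and $\eta$ is not explicit. The bound on the entries is essential, since the Haar wavelet matrices, scaled to have rows of length $\sqrt n$, have discrepancy $(1+\sqrt2-o(1))\sqrt n$~\cite{Kunisky}.

We turn to two-sided bounds. Every unitary matrix maps some vector with unimodular entries to another such vector~\cite{IW}. With real signs, the model result is the theorem of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST} that flat Littlewood polynomials exist. Its proof starts from the Rudin--Shapiro polynomials. Our second result, proved in Section~\ref{sec:flat}, is an analogue for an arbitrary bounded orthogonal basis of $\R^n$, where no such construction is available.

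\begin{theorem}\label{thm:flat}
For every $K\ge1$ there are $c,C>0$ such that the following holds for all large $n$. If $A\in[-K,K]^{n\times n}$ and $AA^\top=nI$, then some $x\in\{-1,1\}^n$ satisfies
\[
c\sqrt n\le|(Ax)_i|\le C\sqrt n\qquad\text{for every }i\in[n].
\]
\end{theorem}

Here orthogonality cannot be dropped. If $A_{ij}=1$ for $j\le i$ and $A_{ij}=-1$ otherwise, then every signing has $|(Ax)_i|\le1$ for some $i$~\cite{Knuth}.

Both theorems come from one criterion. A \emph{profile} is a process $(\beta_t)_{0<t<1}$, progressively measurable for a filtration that carries a Brownian motion $B$, such that $t\mapsto\beta_t$ is continuous in $L^2$, $\E\beta_t^2=1$, $\E\beta_t>0$, and $(\beta,-B)$ has the same law as $(\beta,B)$. A distribution is \emph{reachable} if it is the law of $\int_0^1\beta_t\,dB_t$ for a profile with
\begin{equation}\label{eq:budget}
\Var\beta_t\le\cos(\pi t/2)\qquad(0<t<1).
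\end{equation}

\begin{theorem}\label{thm:criterion}
Let $\mu$ be reachable and let $K,\eps>0$. There is a number $R$, equal to the maximum of the support of $\mu$ when this is finite, with the following property. Consider a sequence of matrices $A\in[-K,K]^{n\times n}$ with $n\to\infty$ and
\[
A/\sqrt n=DO+E,\qquad \sum_{i,j}O_{ij}^4+\|E\|_F^2=o(n),
\]
where $O$ is orthogonal and $D$ is diagonal with entries in $[0,1]$. For all large $n$ there is $x\in\{-1,1\}^n$ such that $\|Ax\|_\infty\le(R+\eps)\sqrt n$ and the empirical distribution of the coordinates of $Ox$ is within L\'evy distance $\eps$ of $\mu$.
\end{theorem}

The method comes from the study of random instances. Building a solution out of many small martingale increments is the idea of incremental message passing~\cite{Montanari,AMS}. For Gaussian matrices, Huang, Sellke and Sun~\cite{HSS} describe the power of such algorithms by a control problem, and Eq.~\eqref{eq:budget} is an orthogonal counterpart of their constraint. That message passing treats delocalized orthogonal matrices like random ones was shown in several forms in~\cite{DLS,WZF,GJKP}; we include a proof of the version we need. These tools concern empirical distributions, so they leave exceptional rows uncontrolled. Our contributions are the coupling for orthogonal matrices, the removal of all exceptional rows, and the construction of two distributions that satisfy Eq.~\eqref{eq:budget}.

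\subsection{Proof overview}

\textbf{The criterion.} We start from Gaussian vectors and alternately apply coordinatewise functions and the matrices $O$ and $O^\top$. If each function has its linear part removed, then each multiplication returns what looks like a fresh Gaussian vector. Thus the randomness of the procedure takes the place of randomness in the matrix.

We use this to grow $x$ and $y=Ox$ together. An increment of $x$ has the form $\alpha P$ and an increment of $y$ has the form $\beta Q$, where $P,Q$ are Gaussian and the speeds $\alpha,\beta$ depend on the past. The non-Gaussian part $(\beta-\E\beta)Q$ of one increment must be supplied by the Gaussian part $(\E\alpha)P$ of the other. This is possible when $\Var\beta\le(\E\alpha)^2$, and a martingale ending at $\pm1$ can have $(\E\alpha_t)^2=\cos(\pi t/2)$. Alternating projections make the remaining violations arbitrarily small without increasing the Lipschitz constant of the procedure. A duality argument then removes them.

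\textbf{Upper bound.} We take $\mu$ to be a uniform distribution with smoothed edges, and obtain a profile from its stationary Langevin diffusion. The spectral theorem reduces Eq.~\eqref{eq:budget} to three numbers: the variance, the Fisher information and the Poincar\'e constant of $\mu$.

\textbf{Two-sided bound.} We find a reachable density that vanishes faster than linearly at zero. So few rows are then close to zero that Spencer's theorem can push them away.

\section{Proof of the martingale criterion}

\subsection{Preliminaries}

We write $\|X\|$ for the $L^2$ norm of a random variable and $W_2$ for the quadratic Wasserstein distance. The standard normal density and distribution function are $\varphi$ and $\Phi$. The following facts are standard; see~\cite{Pisier,Chatterjee}.

\begin{lemma}\label{lem:gauss}
Let $g,g'$ be independent standard Gaussian vectors, and put $g^s:=sg+\sqrt{1-s^2}\,g'$. Let $F,F'$ be $L$-Lipschitz real functions of $g$.
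\begin{enumerate}
\item[(a)] $\Var F\le\E\|\nabla F\|_2^2$ and $\E|F-\E F|^4\le C\,\E\|\nabla F\|_2^4$.
\item[(b)] $\Pp[F\ge\E F+t]\le e^{-t^2/(2L^2)}$ for $t\ge0$.
\item[(c)] $\Cov(F,F')=\int_0^1\E\langle\nabla F(g^s),\nabla F'(g)\rangle\,ds$.
\end{enumerate}
\end{lemma}

By (a), if a vector $z$ is an odd $L$-Lipschitz function of $g$ and $M$ is a fixed matrix, then
\begin{equation}\label{eq:frob}
\E\|Mz\|_2^2\le L^2\|M\|_F^2.
\end{equation}
We round points near a vertex by the method of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}.

\begin{lemma}\label{lem:round}
Let $A\in[-1,1]^{n\times n}$ and $0<\eps\le1/2$, and let $z\in[-1,1]^n$ satisfy $\sum_j(1-|z_j|)\le\eps n$. Some $x\in\{-1,1\}^n$ has $\|x-z\|_1\le2\eps n$ and $\|A(x-z)\|_\infty\le C\sqrt{\eps n\log(1/\eps)}$.
\end{lemma}

\begin{proof}
After negating columns, $z=\mathbf 1-2p$ with $p\in[0,1]^n$ and $\|p\|_1\le\eps n/2$. Rounding $p$ down, at an arbitrarily small cost, we may assume that $2^kp$ is integral for some $k\ge1$. At most $2^k\eps n$ coordinates of $2^kp$ are odd. By Eq.~\eqref{eq:spencer}, they have a signing $\chi$ with $\|A\chi\|_\infty\le C\sqrt{2^k\eps n\log(1/\eps)}$, and we may assume $\sum_j\chi_j\le0$. Replacing $p$ by $p+2^{-k}\chi$ keeps $p$ in $[0,1]^n$, does not increase $\|p\|_1$, and lowers $k$ by one. Repeat until $k=0$. The errors form a geometric series.
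\end{proof}

Our profiles arise by a change of clock. Suppose $Y=\int h_s\,dW_s\in L^2$ is a stochastic integral over an open time interval, $h$ is continuous in $L^2$, $\E h_s>0$, and negating the increments of $W$ preserves their joint law with $h$. Let $t(s)$ be the fraction of the variance of $Y$ accumulated by time $s$. Then $\beta_{t(s)}:=h_s/\|h_s\|$ is a profile for $Y/\|Y\|$, and
\begin{equation}\label{eq:clock}
\Var\beta_{t(s)}=1-\frac{(\E h_s)^2}{\E h_s^2}=\min_{c\in\R}\E(1-ch_s)^2.
\end{equation}
The first example is Bass's martingale~\cite{Bass}.

\begin{lemma}\label{lem:sign}
A uniform random sign has a profile $\alpha$ with $(\E\alpha_t)^2=\cos(\pi t/2)$.
\end{lemma}

\begin{proof}
We have $\operatorname{sign}(W_1)=\int_0^1h_s\,dW_s$ with $h_s=2(1-s)^{-1/2}\varphi(W_s/\sqrt{1-s})$. Gaussian integration gives $(\E h_s)^2=2/\pi$ and $\E h_s^2=2/(\pi\sqrt{1-s^2})$. Hence $t(s)=\frac2\pi\arcsin s$ and $(\E\alpha_t)^2=\sqrt{1-s^2}=\cos(\pi t/2)$.
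\end{proof}

\subsection{A Gaussian model for an orthogonal matrix}

Take two probability spaces, the \emph{column side} and the \emph{row side}. Each carries infinitely many independent standard Gaussians, its \emph{seeds}, and has a \emph{list} of random variables, initially empty. A \emph{scheme} is a finite sequence of steps of the following form.
\begin{quote}
Choose a side and an odd function $U$ of finitely many of its seeds and fields, such that $\|U\|=1$ and $U$ is orthogonal to the list of that side. Append $U$ to that list. On the other side, create a standard Gaussian $\Xi$ independent of everything there, called a \emph{field}, and append it to the other list.
\end{quote}
The lists are orthonormal and equally long. Matching their entries defines a linear isometry $T$ from the span of the column list to the span of the row list. Any odd square integrable function of finitely many seeds and fields of one side can be brought into the span of its list by at most one more step. We do this whenever we apply $T$ or $T^{-1}$. If the function is orthogonal to the current list, its image is a multiple of a new field.

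Call a function \emph{smooth} if it is odd and $C^2$ with bounded first and second derivatives, and call a scheme smooth if all its functions $U$ are. Any scheme can be made smooth while moving the entries of both lists arbitrarily little in $L^2$: approximate the functions $U$ in order and apply Gram--Schmidt. Applying $T^{\pm1}$ to a smooth function keeps a scheme smooth.

A smooth scheme can be run on an orthogonal $n\times n$ matrix $O$. Replace the seeds by independent standard Gaussian vectors in $\R^n$, and apply all functions coordinatewise. Write $F^{(n)}\in\R^n$ for the vector obtained from a function $F$. The field of a step is defined by $\Xi^{(n)}:=OU^{(n)}$ if $U$ is on the column side, and by $\Xi^{(n)}:=O^\top U^{(n)}$ otherwise. Then
\begin{equation}\label{eq:intertwine}
(TX)^{(n)}=OX^{(n)}
\end{equation}
for every $X$ in the domain of $T$. For smooth $X$, the vector $X^{(n)}$ is an odd Lipschitz function of the seeds, with a constant that does not depend on $n$ or $O$. The next lemma is proved in Appendix~\ref{app:se}.

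\begin{lemma}[State evolution]\label{lem:se}
Fix a smooth scheme, and suppose $\sum_{i,j}O_{ij}^4=o(n)$. For every bounded continuous function $F$ of finitely many seeds and fields of one side,
\[
\frac1n\sum_{i=1}^n\bigl|\E F^{(n)}_i-\E F\bigr|\longrightarrow0.
\]
\end{lemma}

Together with Lemma~\ref{lem:gauss}(b), this gives, for every smooth $X$ and Lipschitz $\psi:\R\to\R$,
\begin{equation}\label{eq:empirical}
\frac1n\sum_{i=1}^n\psi(X_i^{(n)})\longrightarrow\E\psi(X)\qquad\text{in probability.}
\end{equation}

\subsection{Coupling two martingales}

\begin{lemma}\label{lem:couple}
Let $\alpha,\beta$ be profiles, with Brownian motions $B,B'$, such that $\Var\beta_t\le(\E\alpha_t)^2$ for all $t$. For every $\eps>0$ there are a smooth scheme and an $X$ in the domain of $T$ such that the laws of $X$ and $TX$ are within $W_2$ distance $\eps$ of the laws of $\int_0^1\alpha\,dB$ and $\int_0^1\beta\,dB'$, respectively.
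\end{lemma}

\begin{proof}
\textbf{One increment.} Suppose a scheme is given, with even functions $\alpha$ on the column side and $\beta$ on the row side. Assume $\|\alpha\|=\|\beta\|=1$, $a:=\E\alpha>0$, $b:=\E\beta>0$, and $\sigma^2:=a^2+b^2-1\ge0$. Let $Q_0$ be an unused row seed, and let $G_1,\dots,G_m$ be unused column seeds. Writing $N_j:=(\beta-b)Q_j$, define for $j=1,\dots,m$
\[
P_j:=\frac{T^{-1}N_{j-1}+\sigma G_j}{a},\qquad V_j:=(\alpha-a)P_j+\sigma G_j,\qquad Q_j:=\frac{TV_j}{b}.
\]

We check by induction that $P_j$ and $Q_j$ are standard Gaussians, independent of everything used on their sides before round $j$. The variable $Q_{j-1}$ is a seed or the newest row field. It is independent of $\beta$ and the other entries of the row list taken together, and $\E[N_{j-1}Q_{j-1}]=\E[\beta-b]=0$. So $N_{j-1}$ is orthogonal to the row list, and $T^{-1}N_{j-1}$ is $\sqrt{1-b^2}$ times a new field. Since $1-b^2+\sigma^2=a^2$, the claim holds for $P_j$. In the same way, $\E[\alpha-a]=0$ shows that $V_j$ is orthogonal to the column list and that $\|V_j\|^2=1-a^2+\sigma^2=b^2$. Hence $Q_j$ is a new field.

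Now $\alpha P_j=V_j+T^{-1}N_{j-1}$, so
\[
T(\alpha P_j)=bQ_j+N_{j-1}=\beta Q_j+N_{j-1}-N_j.
\]
Put $P:=m^{-1/2}\sum_{j=1}^mP_j$ and $Q:=m^{-1/2}\sum_{j=1}^mQ_j$. These are standard Gaussians independent of the variables we started with, and the sum telescopes to give
\begin{equation}\label{eq:increment}
\|T(\alpha P)-\beta Q\|\le2/\sqrt m.
\end{equation}

\textbf{Summing the increments.} Choose times $0<t_1<\dots<t_{r+1}<1$ such that the Riemann sums $\sum_k\alpha_{t_k}\Delta_kB$ and $\sum_k\beta_{t_k}\Delta_kB'$ are within $\eps/3$ of the two integrals in $L^2$. Suppose the column side carries a copy of $(\alpha_{t_l},\Delta_lB)_{l<k}$ in which the speeds are even functions and the increments are odd. Sample $\alpha_{t_k}$ from its conditional law given these variables, using the absolute value of an unused seed. By the symmetry of a profile, the conditional law can be chosen invariant under negating all the increments. The sample is then an even function. Do the same for $\beta_{t_k}$ on the row side.

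Apply the construction above to these two functions, and use $\sqrt{t_{k+1}-t_k}\,P$ and $\sqrt{t_{k+1}-t_k}\,Q$ as the next increments. After $r$ rounds, let $X$ be the resulting copy of the first Riemann sum. By Eq.~\eqref{eq:increment}, $TX$ is within $\eps/3$ of a copy of the second if $m$ is large. Finally, make the scheme smooth.
\end{proof}

\subsection{Removing the exceptional coordinates}

The Lipschitz constant in Lemma~\ref{lem:couple} may grow as $\eps$ decreases. The next lemma makes the violations small while keeping this constant fixed.

\begin{lemma}\label{lem:alternate}
Let $R,\tau>0$. In a smooth scheme, let $X$ be in the domain of $T$, and suppose
\[
\delta:=\|(|X|-1)_+\|+\|(|TX|-R)_+\|\le\tau/250.
\]
For every $\zeta>0$, a smooth extension of the scheme has an $X'$ with $\|X'-X\|\le3\delta$ and
\[
\|(|X'|-1-\tau)_+\|+\|(|TX'|-R-\tau)_+\|\le\zeta,
\]
such that the Lipschitz constant of $X'^{(n)}$ is at most that of $X^{(n)}$.
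\end{lemma}

\begin{proof}
Put $\tau_m:=(1-2^{-m})\tau$ and $X_0:=X$. At step $m\ge1$, let $(Z,r):=(X_{m-1},1)$ if $m$ is odd, and $(Z,r):=(TX_{m-1},R)$ if $m$ is even. Take a smooth $\theta_m:\R\to\R$ with $0\le\theta_m'\le1$ and $|\theta_m|\le r+\tau_{m+1}$ that is the identity on $[-r-\tau_m,r+\tau_m]$. Set $X_m:=\theta_m(Z)$ for odd $m$, and $X_m:=T^{-1}\theta_m(Z)$ for even $m$. By Eq.~\eqref{eq:intertwine}, $X_m^{(n)}$ is a $1$-Lipschitz function of $X_{m-1}^{(n)}$.

The correction $e_m:=Z-\theta_m(Z)$ satisfies $|e_m|\le(|Z|-r-\tau_m)_+$, so $\|e_1\|,\|e_2\|\le\delta$. We show by induction that $\|e_{m+1}\|\le\|e_m\|/2$ for $m\ge2$. The earlier cases give $\|X_k-X\|\le3\delta$ for $k\le m$. By Chebyshev's inequality, each event $\Omega_k:=\{e_k\ne0\}$ with $k\le m+1$ has probability at most $(8\delta/\tau)^2<1/768$. Therefore every centered Gaussian $\Gamma$ on the same side satisfies
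\begin{equation}\label{eq:sparse}
\|\Gamma\mathbf 1_{\Omega_k}\|\le(3\Pp[\Omega_k])^{1/4}\|\Gamma\|\le\|\Gamma\|/4.
\end{equation}

Suppose $m$ is odd; the other case is symmetric. Since $TX_m=TX_{m-1}-Te_m$ and $|TX_{m-1}|\le R+\tau_m$, we have $|e_{m+1}|\le|Te_m|\mathbf 1_{\Omega_{m+1}}$. Let $\Gamma$ be the projection of $e_m$ onto the span of the column fields. Then $\|\Gamma\|^2=\E[e_m\Gamma\mathbf 1_{\Omega_m}]$, so Eq.~\eqref{eq:sparse} gives $\|\Gamma\|\le\|e_m\|/4$. The remainder $e_m-\Gamma$ is a combination of the functions $U$ in the column list. Its image under $T$ is a combination of row fields, hence Gaussian. Applying Eq.~\eqref{eq:sparse} again,
\[
\|e_{m+1}\|\le\|T\Gamma\|+\|T(e_m-\Gamma)\mathbf 1_{\Omega_{m+1}}\|\le\|e_m\|/2.
\]
After step $m\ge2$, one of $X_m,TX_m$ obeys its bound exactly, and the other is within $\|e_m\|$ of a variable that does. Take $X':=X_m$ with $m$ large.
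\end{proof}

A point with a small total violation need not be close to the feasible set. For a Lipschitz image of a Gaussian vector, it is.

\begin{lemma}\label{lem:project}
For all $L,\tau>0$ there is $\zeta>0$ with the following property. Let $M\in\R^{2n\times n}$ have operator norm at most $L$, and let $z\in\R^n$ be an odd $L$-Lipschitz function of a standard Gaussian vector. With probability $1-o(1)$, if
\[
\sum_i(|(Mz)_i|-1)_+\le\zeta n,
\]
then some $z'$ satisfies $\|Mz'\|_\infty\le1$ and $\|z'-z\|_2\le\tau\sqrt n$.
\end{lemma}

\begin{proof}
Constants $C$ in this proof depend only on $L$. Fix a large integer $J$ and put $k_j:=\lfloor2^{-j}n\rfloor$ for $1\le j\le J$. Let $\Pi_S$ be the projection onto the span of a set $S$ of rows of $M$. For large $n$, there are at most $e^{4jk_j}$ sets of $k_j$ rows. By Eq.~\eqref{eq:frob}, Lemma~\ref{lem:gauss}(b) and a union bound, with probability $1-o(1)$,
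\begin{equation}\label{eq:spans}
\|z\|_2^2\le Cn\qquad\text{and}\qquad\|\Pi_Sz\|_2^2\le Cjk_j\quad\text{whenever }|S|=k_j,\ j\le J.
\end{equation}

Let $z'$ be the point nearest to $z$ with $\|Mz'\|_\infty\le1$, and suppose $\|z-z'\|_2>\tau\sqrt n$. Let $v$ be $z-z'$ rescaled to length $\sqrt n$. The optimality conditions give $v=M^\top w$ with $\langle v,z'\rangle=\|w\|_1$. Hence
\begin{equation}\label{eq:dual}
\langle w,Mz\rangle=\langle v,z\rangle>\|w\|_1+\tau n,
\end{equation}
and in particular $\|w\|_1\le Cn$. Order the rows so that $|w_1|\ge|w_2|\ge\cdots$, and put $r_j:=n+\sum_{i>k_j}w_i^2$. Since $\sum_{j:\,k_j<i}k_j\le2i$ and $i|w_i|\le\|w\|_1$,
\[
\sum_{j=1}^Jk_jr_j\le n^2+2\sum_iiw_i^2\le Cn^2.
\]
Comparison with the harmonic series gives $j\le J$ with $jk_jr_j\le Cn^2/\log J$.

Write $w=w'+w''$, where $w'$ keeps the first $k_j$ coordinates. The vector $M^\top w'=v-M^\top w''$ has length at most $C\sqrt{r_j}$ and lies in the span of $k_j$ rows. So Eq.~\eqref{eq:spans} gives $\langle w',Mz\rangle\le Cn/\sqrt{\log J}$. Also $\|w''\|_\infty\le\|w\|_1/(k_j+1)\le C2^J$, so the hypothesis gives $\langle w'',Mz\rangle\le\|w\|_1+C2^J\zeta n$. Choosing $J$ large and then $\zeta$ small contradicts Eq.~\eqref{eq:dual}.
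\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

\begin{proof}
Let $\tau>0$ be small in terms of $K$ and $\eps$. Choose $R\ge1$ with $\|(|Y|-R)_+\|\le\tau/500$ for $Y\sim\mu$. If the support of $\mu$ is bounded, take its maximum, which is at least $1$ because $\E Y^2=1$.

By Lemmas~\ref{lem:sign} and~\ref{lem:couple}, some smooth scheme has an $X$ such that $X$ and $TX$ are within $\tau/1000$ in $W_2$ of a uniform sign and of $\mu$. Let $L\ge3$ bound the Lipschitz constant of $X^{(n)}$, and take $\zeta$ from Lemma~\ref{lem:project}. Apply Lemma~\ref{lem:alternate} with $\zeta/2$ to obtain $X'$. The laws of $X'$ and $TX'$ are within $\tau$ of the same two targets.

Put $\bar A:=A/\sqrt n$. Let $\Pi$ project onto the span of the right singular vectors of $E$ with singular value at most $1$. Then $\|I-\Pi\|_F\le\|E\|_F$ and $\|\bar A\Pi-DO\|_F\le2\|E\|_F$, and $\bar A\Pi$ has operator norm at most $2$. Define
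\[
z:=\Pi X'^{(n)},\qquad M:=\begin{pmatrix}\Pi/(1+\tau)\\ \bar A\Pi/(R+\tau)\end{pmatrix}.
\]
By Eqs.~\eqref{eq:frob} and~\eqref{eq:intertwine},
\[
\E\|z-X'^{(n)}\|_2^2+\E\|\bar Az-D(TX')^{(n)}\|_2^2=o(n).
\]
By Eq.~\eqref{eq:empirical}, the following therefore hold with probability $1-o(1)$: the hypothesis of Lemma~\ref{lem:project} is satisfied, $\sum_j(1-|z_j|)_+\le2\tau n$, $\|z-X'^{(n)}\|_2\le\tau\sqrt n$, and the empirical distribution of $OX'^{(n)}$ is within L\'evy distance $\tau$ of the law of $TX'$. Fix such an outcome for which Lemma~\ref{lem:project} supplies $z'$.

The point $\hat z:=\Pi z'/(1+\tau)$ lies in $[-1,1]^n$, and it satisfies $\|\bar A\hat z\|_\infty\le R+\tau$ and $\|\hat z-z\|_2\le2\tau\sqrt n$. Thus $\sum_j(1-|\hat z_j|)\le4\tau n$. Lemma~\ref{lem:round} gives a sign vector $x$ with
\[
\|\bar Ax\|_\infty\le R+\tau+CK\sqrt{\tau\log(1/\tau)},\qquad\|Ox-OX'^{(n)}\|_2\le C\sqrt{\tau n}.
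\]
Both conclusions follow when $\tau$ is small enough.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\subsection{A reachable distribution with small support}

\begin{lemma}\label{lem:plateau}
Some reachable distribution is supported in $[-R,R]$ with $R<1.94$.
\end{lemma}

\begin{proof}
\textbf{The distribution.} Let $Y=Y_1+Y_2$, where $Y_1$ is uniform on $[-4\pi,4\pi]$ and $Y_2$ is independent with density $\frac12\cos y$ on $[-\pi/2,\pi/2]$. The density of $Y$ is
\[
p(y)=\frac1{8\pi}\cos^2\Bigl(\frac{(|y|-7\pi/2)_+}{2}\Bigr),\qquad|y|\le9\pi/2.
\]
Direct integration gives
\[
\E Y^2=\frac{67\pi^2}{12}-2>53.105,\qquad\int\frac{p'^2}{p}=\frac18.
\]
The Poincar\'e constants of $Y_1$ and $Y_2$ are $64$ and $1/2$, with first eigenfunctions $\sin(y/8)$ and $\sin y$. By tensorization, $\Var f(Y)\le64.5\,\E f'(Y)^2$. Since $(9\pi/2)^2<199.86<1.94^2\cdot53.105$, it suffices to show that the law of $Y/\|Y\|$ is reachable.

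\textbf{The profile.} Let $(Z_u)_{u\le0}$ be the stationary solution of
\[
dZ_u=dW_u+\frac{p'(Z_u)}{2p(Z_u)}\,du.
\]
It never reaches the endpoints, where $p$ vanishes quadratically. Its semigroup is $e^{-s\mathcal L/2}$, where $\mathcal L$ is the self-adjoint operator on $L^2(p)$ with quadratic form $\int f'^2p$. The identity function $\iota$ satisfies $\mathcal L\iota=-p'/p$. With $f_s:=e^{-s\mathcal L/2}\iota$, It\^o's formula gives
\[
Z_0=\int_{-\infty}^0f'_{|u|}(Z_u)\,dW_u.
\]
The integrand is an even function of $Z_u$ and is continuous in $L^2$, so Eq.~\eqref{eq:clock} applies once we see that its mean is positive.

Let $\nu$ be the spectral measure of $\mathcal L$ at $\iota$. It is supported on $[1/64.5,\infty)$, and its moments of order $0,1,2$ are $\E Y^2$, $1$ and $1/8$. Moreover,
\[
\E f_s'(Y)=\langle f_s,\mathcal L\iota\rangle=\int\lambda e^{-s\lambda/2}d\nu,\qquad
\E f_s'(Y)^2=\int\lambda e^{-s\lambda}d\nu,\qquad
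\E f_s(Y)^2=\int e^{-s\lambda}d\nu.
\]
Let $\lambda$ have law $\lambda\,d\nu(\lambda)$, and put $\Lambda:=64.5\lambda$. Then
\begin{equation}\label{eq:moments}
\Lambda\ge1,\qquad\E\Lambda=8.0625,\qquad\E\Lambda^{-1}>0.82.
\end{equation}
At time $u=-64.5s$, the clock $t$ and the variance $v:=\Var\beta_t$ are
\[
t=\frac{\E[\Lambda^{-1}e^{-s\Lambda}]}{\E\Lambda^{-1}}\le e^{-s},\qquad
v=1-\frac{(\E e^{-s\Lambda/2})^2}{\E e^{-s\Lambda}}=\min_c\E(1-ce^{-s\Lambda/2})^2.
\]

\textbf{Checking Eq.~\eqref{eq:budget}.} We use $(1-e^{-x})^2\le0.41x$ for $x\ge0$. Indeed, at the maximum of $(1-e^{-x})^2/x$ we have $e^x=1+2x$. This forces $x>5/4$, and the value there is $4x/(1+2x)^2<20/49$.

Taking $c=e^{s/2}$ gives $v\le\E\omega$, where
\[
\omega:=(1-e^{-s(\Lambda-1)/2})^2\le\min\{1,\ 0.205s(\Lambda-1)\}.
\]
Writing $\omega=(1-\Lambda^{-1})\omega+\Lambda^{-1}\omega$ and using one bound on each term, we also get $\omega\le(1-\Lambda^{-1})(1+0.205s)$. So Eq.~\eqref{eq:moments} yields
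\[
v\le1.45s\qquad\text{and}\qquad v\le0.18(1+0.205s).
\]
On the other hand, $\cos(\pi t/2)\ge\rho(s):=\sin(\frac\pi2(1-e^{-s}))$. The function $\rho$ is concave, with $\rho(0)=0$, $\rho(0.13)>0.19$ and $\rho(1)>0.8$. It therefore lies above the first bound on $[0,0.13]$ and above the second on $[0.13,1]$. For $s\ge1$, the inequality $\Lambda\ge1$ gives
\[
1-v\ge e^s\,\E e^{-s\Lambda}\ge e\cdot0.82\,t\ge2t\ge1-\cos(\pi t/2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
If no $\eta$ works, there is a sequence of counterexamples with $n\to\infty$ and $A/\sqrt n=DO+E$, where $D$ is diagonal and nonnegative, $O$ is orthogonal and $\|E\|_F^2=o(n)$. The rows of $A/\sqrt n$ lie in the unit ball, so replacing $D_{ii}$ by $\min\{D_{ii},1\}$ does not increase $\|E\|_F$.

Choose $\gamma=\gamma_n\to0$ with $\gamma^{-2}(1+\|E\|_F^2)=o(n)$. If $D_{ii}\ge\gamma$, then $O_{ij}^2\le2\gamma^{-2}(1/n+E_{ij}^2)$. These rows contribute at most $2\gamma^{-2}(1+\|E\|_F^2)=o(n)$ to $\sum O_{ij}^4$. For the other $m$ rows, set $D_{ii}:=0$, which adds at most $\gamma\sqrt n$ to $\|E\|_F$. Then replace these rows of $O$ by a uniformly random orthonormal basis of their span. If $P$ is the projection onto that span, their expected contribution to $\sum O_{ij}^4$ is $3\sum_jP_{jj}^2/(m+2)\le3$.

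For a suitable choice of basis, the sequence thus meets the hypotheses of Theorem~\ref{thm:criterion}. Apply it to the distribution of Lemma~\ref{lem:plateau} with $\eps=1.94-R$. We obtain $\disc(A)\le1.94\sqrt n$ for large $n$, a contradiction.
\end{proof}

\section{Proof of the two-sided bound}\label{sec:flat}

The following lemma is proved in Appendix~\ref{app:scalar}.

\begin{lemma}\label{lem:hole}
For some $\kappa>1$, the distribution with density proportional to $|y|^\kappa e^{-(1+\kappa)y^2/2}$ is reachable.
\end{lemma}

We combine it with a device from~\cite{BBMST}. A small row may be pushed in either direction, and Spencer's theorem chooses directions that require only a small change in each coefficient.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $O:=A/\sqrt n$, so that $\sum O_{ij}^4\le K^2$. Let $\delta>0$ be small in terms of $K$ and $\kappa$. Apply Theorem~\ref{thm:criterion} to the distribution of Lemma~\ref{lem:hole}, with $\eps=\delta^{1+\kappa}$, $D=I$ and $E=0$. As the theorem holds along every sequence, its conclusion holds for all such $A$ once $n$ is large. We obtain a sign vector $x$ with $\|Ox\|_\infty\le R+1$ for which
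\[
S:=\{i:|(Ox)_i|\le2\delta\}\qquad\text{has}\qquad|S|\le C\delta^{1+\kappa}n.
\]

Apply Eq.~\eqref{eq:spencer} to the columns of $A^\top/K$ indexed by $S$. This gives a vector $\chi$, equal to $\pm1$ on $S$ and to $0$ elsewhere, with
\[
4\delta\|O^\top\chi\|_\infty\le CK\delta^{2+(\kappa-1)/2}\sqrt{\log(1/\delta)}\le\tau:=\delta^{2+(\kappa-1)/4}.
\]
The point $z:=(x+4\delta O^\top\chi)/(1+\tau)$ lies in the cube and has $1-|z_j|\le2\tau$ for all $j$. Since $Oz=(Ox+4\delta\chi)/(1+\tau)$, every row satisfies $3\delta/2\le|(Oz)_i|\le R+2$.

By Lemma~\ref{lem:round}, some sign vector $x'$ has $\|O(x'-z)\|_\infty\le CK\sqrt{\tau\log(1/\tau)}$. Because $\kappa>1$, this is at most $\delta/2$ when $\delta$ is small. Hence $\delta\le|(Ox')_i|\le R+3$ for every $i$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:se}}\label{app:se}

All matrices below are functions of a standard Gaussian vector $g$, with operator norm bounded uniformly in $g$ and $n$. We write $\circ$ for the entrywise product. Call an $n\times n$ matrix $M$ \emph{diffuse} if $\E\sum_{i,j}M_{ij}^4=o(n)$. This holds if $\E\|M\|_F^2=o(n)$, and it is preserved by sums, by transposition and by multiplication with diagonal matrices.

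A \emph{letter} is a diagonal matrix $D$ whose diagonal is an $O(1)$-Lipschitz $C^1$ function of $g$. It is \emph{centered} if $\|\E D\|_F^2=o(n)$. A \emph{word} is a product $O_0D_1O_1\cdots D_mO_m$ with $m\ge0$, centered letters $D_k$, and $O_k\in\{O,O^\top\}$.

\medskip\noindent\textbf{Claim.} Every word $W$ is diffuse.

\begin{proof}[Proof of Claim]
We use induction on $m$. The case $m=0$ is the hypothesis on $O$. For $m\ge1$ we may assume $\E D_1=0$, since subtracting the mean changes $W$ by $o(\sqrt n)$ in Frobenius norm. Write $W=L_kD_kR_k$, where $L_k,R_k$ are shorter words, and let $J_k$ be the Jacobian of the diagonal of $D_k$. The product rule gives
\[
\|\nabla W_{ij}\|_2^2\le C\sum_k\bigl[(L_k\circ L_k)(R_k\circ R_k)\bigr]_{ij}.
\]
The matrix $R_k\circ R_k$ has bounded row and column sums, hence bounded operator norm. By Lemma~\ref{lem:gauss}(a),
\[
\E\sum_{i,j}(W_{ij}-\E W_{ij})^4\le C\sum_k\E\|L_k\circ L_k\|_F^2=o(n).
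\]
For the mean, write $R_1=L_k'D_kR_k$ for $k\ge2$. Lemma~\ref{lem:gauss}(c) gives
\[
\E W=O_0\sum_{k\ge2}\int_0^1\E\bigl[(H_k\circ L_k')R_k\bigr]\,ds,\qquad H_k:=J_1(g^s)J_k(g)^\top.
\]
The fourth powers of the entries of $H_k$ sum to $O(n)$, and $L_k'$ is diffuse. By Cauchy--Schwarz, $\E\|H_k\circ L_k'\|_F^2=o(n)$. Hence $\|\E W\|_F^2=o(n)$, and $W$ is diffuse.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:se}]
We prove the lemma for a class that is closed under taking correlated copies. A \emph{network} is defined and run like a smooth scheme, with two changes. The only condition on a smooth function $U$ is that $\E[\partial U/\partial\Xi]=0$ for every field $\Xi$ among its arguments. The fields of each side are centered, jointly Gaussian and independent of the seeds, with $\E[\Xi\Xi']=\E[UU']$ when $\Xi,\Xi'$ are created from $U,U'$. A smooth scheme is a network, by Gaussian integration by parts.

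Seeds have depth $0$. The depth of a field is one more than the largest depth of an argument of its function $U$. We prove the lemma for all networks at once, by induction on the largest depth $d$ of an argument of $F$. The case $d=0$ is immediate. Note that two copies of a network, with seeds $G$ and $sG+\sqrt{1-s^2}\,G'$, together form a network with seeds $(G,G')$. Each copy keeps its law and its depths.

\textbf{Jacobians.} Let $\Xi$ be a field of depth at most $d$. By the chain rule, the Jacobian of $\Xi^{(n)}$ with respect to one seed vector is a sum of boundedly many products $WD$. Here $D$ is a letter, and $W=O_0D_1\cdots D_mO_m$, where each $D_k$ is a derivative of some $U$ with respect to a field. These derivatives have mean zero in the network and involve only depths below $d$. By induction the $D_k$ are centered, so $W$ is a word. The factors $O$ and $O^\top$ alternate, and $O_m$ is determined by the side of the seed.

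Let $V,V'$ be seeds or fields of depth at most $d$ on the same side. Let $J_V,J_{V'}$ be the Jacobians of $V^{(n)},V'^{(n)}$ with respect to all the seeds. We show that, for each $s$,
\begin{equation}\label{eq:kernel}
J_V(g^s)J_{V'}(g)^\top=c_{VV'}(s)I+\text{a diffuse matrix},
\end{equation}
with $c_{VV'}(s)$ bounded and independent of $n$. This is clear for two seeds. It holds with $c_{VV'}=0$ for a seed and a field, by the Claim.

For two fields, the left side is a sum of products $WDD'W'^\top$. By the induction hypothesis for the doubled network, $DD'$ is a constant multiple of $I$ plus a centered letter. The centered part produces a word, which is diffuse. In the constant part, the last factors of $W$ and $W'$ cancel, because $OO^\top=O^\top O=I$. This leaves a shorter product of the same form, and we repeat. If $W$ and $W'$ are used up together, we are left with a multiple of $I$. Otherwise we are left with the product of a word and a letter, which is diffuse. This proves Eq.~\eqref{eq:kernel}.

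\textbf{Gaussian limit.} Collect the relevant seeds and fields of one side into a vector, and let $\mathbf V_i$ be its value at coordinate $i$ when the network is run on $O$. By oddness, $\E\mathbf V_i=0$. Let $\phi_i$ be the characteristic function of $\mathbf V_i$, and put $\Sigma_{VV'}:=\int_0^1c_{VV'}(s)\,ds$. The diagonal of a diffuse matrix has expected $\ell_1$ norm $o(n)$. So Lemma~\ref{lem:gauss}(c) and Eq.~\eqref{eq:kernel} give
\[
\Cov(\mathbf V_i)=\Sigma+O(\eps_i),\qquad\nabla\phi_i(\theta)=-\Sigma\theta\,\phi_i(\theta)+O(\eps_i\|\theta\|_2),\qquad\frac1n\sum_i\eps_i\to0.
\]
Thus $\Sigma$ is positive semidefinite, and integration along rays gives $\phi_i(\theta)=e^{-\theta^\top\Sigma\theta/2}+O(\eps_i\|\theta\|_2^2)$. Outside a set of $o(n)$ indices, $\mathbf V_i$ therefore converges in law to $N(0,\Sigma)$.

It remains to identify $\Sigma$. The entries involving a seed were found above. For two fields, orthogonality gives $\langle\Xi^{(n)},\Xi'^{(n)}\rangle=\langle U^{(n)},U'^{(n)}\rangle$. The coordinates of these vectors are uniformly subgaussian, so the induction hypothesis yields $\Sigma_{\Xi\Xi'}=\E[UU']$, as required.
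\end{proof}

\section{Scalar calculations for the two-sided bound}\label{app:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:hole}]
For $\kappa\in[1,2]$, let $Y$ have density proportional to $|y|^\kappa e^{-y^2/2}$, so that $\E Y^2=1+\kappa$. We use the martingale of stochastic localization~\cite{Eldan}. Observe $\theta_s:=sY+B_s$, where $B$ is an independent Brownian motion. Then $Y=\int_0^\infty h_s\,dW_s$, where $h_s=\Var(Y\mid\theta_s)$ and $W$ is the innovation Brownian motion. For a standard Gaussian $G$, define
\[
N(\xi):=\E|\xi+G|^\kappa,\qquad\ell:=(\log N)''.
\]
By Bayes' rule, $\xi:=\theta_s/\sqrt{1+s}$ has density $N(\xi)e^{-\xi^2/(2s)}/Z$, and
\[
h_s=\frac{1+\ell(\xi)}{1+s},\qquad Z=\sqrt{2\pi s}\,(1+s)^{\kappa/2}\,\E|G|^\kappa.
\]
Let $S:=1-t(s)$ and $v:=\Var\beta_{t(s)}$. The variance remaining at time $s$ is $\E h_s$, so this and Eq.~\eqref{eq:clock} give
\begin{equation}\label{eq:Sv}
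S=\frac{1+\E\ell(\xi)}{(1+\kappa)(1+s)},\qquad v\le\E\ell(\xi)^2\le\frac1Z\int N\ell^2.
\end{equation}
We must show that $v\le\sin(\pi S/2)$.

\textbf{Three facts for $\kappa=1$.} Here $N'=2\Phi-1$, $N''=2\varphi$, $N=\xi N'+N''$ and $N\ge\max\{|\xi|,0.79\}$. We claim that
\begin{equation}\label{eq:three}
N'^2\le0.6N,\qquad-0.4\le\ell\le1,\qquad\int N\ell^2=1.
\end{equation}
On $[0,\infty)$, the function $N-\frac53N'^2$ has derivative $N'(1-\frac{10}3N'')$. It is smallest where $N''=0.3$, and there $\xi>1.39$. At that point $N\ge1.39N'+0.3\ge1.69N'^2$, which proves the first inequality.

Next, $\ell\le N''/N\le1$. Also $\ell\ge(N''-0.6)/N$, so the lower bound follows from $N+2.5N''\ge1.5$. To check this, use $N''\ge0.48$ for $|\xi|\le1$, use $N''\ge0.25$ for $1\le|\xi|\le1.5$, and use $N\ge|\xi|$ beyond.

Finally, $r:=N'/N$ satisfies $\ell=r'=1-\xi r-r^2$. Differentiation then shows that
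\[
N\ell^2=\Bigl(Nr\ell+\tfrac12Nr^2(\xi+r)\Bigr)'.
\]
The expression in parentheses tends to $\pm1/2$ as $\xi\to\pm\infty$. This proves Eq.~\eqref{eq:three}.

\textbf{The inequality for $\kappa=1$.} Put $u:=(1+s)^{-1/2}$, so that $Z=2\sqrt{s(1+s)}=2u^{-2}\sqrt{1-u^2}$. Since $1+\ell\in[0.6,2]$, Eq.~\eqref{eq:clock} with $ch_s=(1+\ell)/1.3$ gives $v\le(7/13)^2<0.3$. Moreover,
\[
\E\ell(\xi)\ge\frac1Z\int(N''-0.6)e^{-\xi^2/(2s)}\,d\xi=u^2-0.3\sqrt{2\pi}\,u.
\]
Hence Eq.~\eqref{eq:Sv} gives
\[
v\le\frac{u^2}{2\sqrt{1-u^2}},\qquad S\ge\frac{u^2}2(1-0.76u+u^2).
\]
For $u\le2/3$ we have
\[
(1-u^2)^{-1/2}\le1+0.77u^2\le1.5(1-0.76u+u^2).
\]
The first step uses convexity in $u^2$, and the second holds because $0.5-1.14u+0.73u^2$ has no real root. So $v\le1.5S$ in this range. For $u\ge2/3$ we have $S>0.2$. In all cases, therefore,
\begin{equation}\label{eq:strict}
v\le\min\{1.5S,\ 0.3\}\le0.98\sin(\pi S/2),
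\end{equation}
where the last step uses concavity and $0.98\sin(\pi/10)>0.3$.

\textbf{Perturbing $\kappa$.} The functions $N$ and $\ell$ are jointly continuous in $(\kappa,\xi)$. Uniformly for $\kappa\in[1,2]$, we have $N\ge c(1+|\xi|)^\kappa$ and $|N^{(j)}|\le C(1+|\xi|)^{\kappa-j}$ for $j\le2$. Thus $|\ell|\le C(1+|\xi|)^{-2}$, and $\int N\ell^2\to1$ as $\kappa\downarrow1$ by dominated convergence.

By Eq.~\eqref{eq:Sv}, there is an $s_0\ge10$ such that $v\le0.55/s$ and $0.45/s\le S\le1/s$ for all $s\ge s_0$ and all $\kappa$ close to $1$. This implies $v\le\sin(\pi S/2)$ for $s\ge s_0$. On $[0,s_0]$, both $v$ and $S$ are jointly continuous in $(\kappa,s)$, and $S>0$. So the strict margin in Eq.~\eqref{eq:strict} gives the same inequality there for all $\kappa$ close enough to $1$.
\end{proof}

\end{document}
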